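\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HD}{\mathcal{D}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\intD}{\int_{\D}}
\newcommand{\re}{\operatorname{Re}}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Pick norms on sub-Bergman spaces]{Complete Nevanlinna-Pick norms on sub-Bergman Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every analytic self-map $\varphi$ of the unit disk determines a sub-Bergman space $H^\alpha(\varphi)$ inside
the weighted Bergman space $A^2_\alpha$, $\alpha>-1$. Luo and Zhu showed that, for $-1<\alpha\le0$, only
M\"obius maps give a complete Nevanlinna-Pick kernel. We determine all pairs $(\alpha,\varphi)$ for which
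\emph{some equivalent norm} on $H^\alpha(\varphi)$ has such a kernel.

For $\alpha>0$ there are none. For $\alpha=0$ the symbols are exactly the maximal Blaschke products whose
critical points satisfy the Carleson condition. For $-1<\alpha<0$ the Gram matrix of the normalized kernels at
the critical points must be bounded as well, and different values of $\alpha$ give different classes. The answer
is unchanged if we only ask for scalar Pick interpolation at two points.
\end{abstract}

\maketitle

\section{Introduction}

To a contraction $T$ on a Hilbert space one attaches the space $H(T)$, which is the range of $(I-TT^*)^{1/2}$
with the range norm. Let $\varphi$ be an analytic self-map of the unit disk $\D$ and let $T_\varphi$ be
multiplication by $\varphi$. If $T_\varphi$ acts on the Hardy space $H^2$, this construction gives the
de Branges-Rovnyak spaces \cite{Sa94}. If it acts on the weighted Bergman space $A^2_\alpha$, $\alpha>-1$, it
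gives the sub-Bergman spaces
$$H^\alpha(\varphi)=H(T_\varphi),\qquad H^\alpha(\overline\varphi)=H(T_\varphi^*).$$
They go back to Zhu \cite{Zhu96, Zhu03}; later work includes \cite{Su06, Chu19, LZ, AD, LS, KMS}. The
reproducing kernel of $H^\alpha(\varphi)$ is
$$K(z,w)=K_w(z)=\frac{1-\varphi(z)\overline{\varphi(w)}}{(1-z\overline w)^{2+\alpha}}.$$

For $-1<\alpha\le0$, Luo and Zhu \cite{LZ} proved that $K$ is a complete Nevanlinna-Pick (CNP) kernel precisely
when $\varphi$ is a M\"obius map. For $\alpha>0$ it is never a CNP kernel; to our knowledge this was first
observed by M.~Hartz. The Hardy space case is due to Chu \cite{Chu20}, and further results on the CNP
property of kernels of this form are in \cite{ADP, STY, Sau}.

This rigidity depends on the choice of norm. Indeed, it is also shown in \cite{LZ} that
$H^\alpha(\varphi)=A^2_{\alpha-1}$ as sets exactly when $\varphi$ is a finite Blaschke product. Here
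$A^2_{\alpha-1}$ is the space with kernel $(1-z\overline w)^{-1-\alpha}$, and this kernel is CNP for
$-1<\alpha\le0$. Many consequences of the CNP property, such as the representation of every function as a
quotient of multipliers, survive a change of norm. So one would like to know which sub-Bergman \emph{spaces}
are CNP spaces. We answer the following three questions for all $\alpha>-1$ and all $\varphi$.
\begin{itemize}
\item[(a)] Which functions belong to $H^\alpha(\varphi)$? By Theorem~\ref{norm}, both $H^\alpha(\varphi)$ and
$H^\alpha(\overline\varphi)$ consist of the analytic functions $f$ with
$$\intD|f'(z)|^2\,\frac{(1-|z|^2)^{2+\alpha}}{1-|\varphi(z)|^2}\,dA(z)<\infty.$$
\item[(b)] When does this space have an equivalent norm with a CNP kernel? Our main result,
Theorem~\ref{main}, says that this happens if and only if $\alpha\le0$, $\varphi$ is a maximal Blaschke
product whose critical points $c_j$ satisfy the Carleson condition, and the matrix
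\begin{equation}\label{gram}
M_\alpha=\left[\frac{K(c_i,c_j)}{\sqrt{K(c_i,c_i)K(c_j,c_j)}}\right]_{i,j}
\end{equation}
is bounded on $l^2$. The last requirement is automatic for $\alpha=0$. These conditions are already necessary
for an equivalent norm with the scalar Pick property at two points.
\item[(c)] How does the answer depend on $\alpha$? For fixed $\varphi$ the admissible values of $\alpha$, if
there are any, form a subinterval of $(-1,0]$ containing $0$. Theorem~\ref{box} computes its left endpoint from
the moduli of the critical values and the positions of the critical points. Theorem~\ref{examples} shows that
every such interval, with or without its left endpoint, comes from an infinite Blaschke product.
\end{itemize}

The M\"obius maps are the maximal Blaschke products without critical points, and the finite Blaschke products
are those with finitely many. The class that we obtain for $\alpha=0$ was found by Ivrii and Nicolau \cite{IN}
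in a different problem: it consists of the maps that almost preserve hyperbolic area. Our proof of sufficiency
ends with Shimorin's theorem \cite{Sh02} that Dirichlet type spaces have CNP kernels.

\section{Sub-Bergman spaces as weighted Dirichlet spaces}

Throughout the paper $\varphi:\D\to\D$ is analytic, $\alpha>-1$, $\sigma=1+\alpha$, and $s=2+\alpha$. Let $dA$
and $dm$ be normalized area measure on $\D$ and normalized arc length on $\T$. Put
$$\varphi_a(z)=\frac{a-z}{1-\overline az},\qquad \rho(z)=1-|z|^2,\qquad
\rho_a(z)=\rho(\varphi_a(z))=\frac{\rho(a)\rho(z)}{|1-\overline az|^2}.$$
The measure $d\lambda=\rho^{-2}dA$ is M\"obius invariant. The space $A^2_\alpha$ consists of the analytic
functions in $L^2(dA_\alpha)$, where $dA_\alpha=\sigma\rho^\alpha dA$. We write $\|\cdot\|_\alpha$ for its norm
and $\|\cdot\|_\varphi$ for the norm of $H^\alpha(\varphi)$. The basic weight is
$$\omega(z)=\omega_\alpha(z)=\frac1{K(z,z)}=\frac{\rho(z)^s}{1-|\varphi(z)|^2}.$$
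Constants implied by $\lesssim$ and $\asymp$ may depend on $\alpha$, $\varphi$, and other fixed data.

The Schwarz-Pick lemma shows that every analytic $\psi:\D\to\D$ satisfies
\begin{equation}\label{SP}
1-|\psi(z)|^2\ge\tfrac14\rho_a(z)\,(1-|\psi(a)|^2),\qquad a,z\in\D.
\end{equation}
Let $D(a,r)=\{z:|\varphi_a(z)|<r\}$ and $r'=(1+r)/2$. For fixed $r<1$, it follows from \eqref{SP} that
$\omega\asymp\omega(a)$ on $D(a,r)$. By the M\"obius invariance of the Dirichlet integral, analytic functions satisfy
\begin{equation}\label{osc}
\sup_{z\in D(a,r)}|f(z)-f(a)|^2\le C_r\int_{D(a,r')}|f'|^2\,dA.
\end{equation}

For $\alpha\ge0$ the equality of the two sub-Bergman spaces in the next theorem is known; see
\cite{Zhu96, Su06, Chu19}. The proof starts from the familiar splitting of $I-T_\varphi T_\varphi^*$ into a
Toeplitz part and a Hankel part, which is also used in \cite{LS}.

\begin{theorem}\label{norm}
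Both $H^\alpha(\varphi)$ and $H^\alpha(\overline\varphi)$ consist of the analytic functions $f$ on $\D$ such that
$$N(f)^2=|f(0)|^2+\intD|f'|^2\omega\,dA<\infty,$$
and their norms are equivalent to $N$.
\end{theorem}

\begin{proof}
Let $v=1-|\varphi|^2$ and let $P$ be the orthogonal projection of $L^2=L^2(dA_\alpha)$ onto $A^2_\alpha$. For
$h\in A^2_\alpha$ we have
\begin{align*}
\langle(I-T_\varphi^*T_\varphi)h,h\rangle_\alpha&=\|\sqrt v\,h\|_\alpha^2,\\
\langle(I-T_\varphi T_\varphi^*)h,h\rangle_\alpha&=\|\sqrt v\,h\|_\alpha^2+\|(I-P)(\overline\varphi h)\|_\alpha^2.
\end{align*}
By Douglas' lemma \cite[I-5]{Sa94}, $H^\alpha(\overline\varphi)$ is contractively contained in
$H^\alpha(\varphi)$, and each $f\in H^\alpha(\varphi)$ can be written as
$$f=P(\sqrt v\,h_1+\varphi h_2),\qquad Ph_2=0,\qquad \|h_1\|_\alpha^2+\|h_2\|_\alpha^2=\|f\|_\varphi^2.$$
Since $(Ph_2)'=0$, we get
$$f'(z)=s\intD\frac{\sqrt{v(w)}\,h_1(w)+(\varphi(w)-\varphi(z))h_2(w)}{(1-z\overline w)^{s+1}}\,
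\overline w\,dA_\alpha(w).$$
The function
$$q_z(w)=v(w)+|\varphi(w)-\varphi(z)|^2=1+|\varphi(z)|^2-2\re\varphi(w)\overline{\varphi(z)}$$
is harmonic, and $q_z(z)=v(z)$. Let $\varepsilon=\sigma/2$, so that $\alpha-\varepsilon=\varepsilon-1$ and
$s+1=2+2\varepsilon$. The mean value property gives
$$\intD\frac{q_z(w)\rho(w)^{\alpha-\varepsilon}}{|1-z\overline w|^{s+1}}\,dA(w)
=\frac1{\rho(z)^{1+\varepsilon}}\intD q_z\,\rho_z^{1+\varepsilon}\,d\lambda
=\frac{v(z)}{\varepsilon\rho(z)^{1+\varepsilon}}.$$
Hence, by the Cauchy-Schwarz inequality,
$$|f'(z)|^2\omega(z)\lesssim\rho(z)^\varepsilon\intD
\frac{(|h_1(w)|^2+|h_2(w)|^2)\,\rho(w)^\varepsilon}{|1-z\overline w|^{2+2\varepsilon}}\,dA_\alpha(w).$$
We integrate in $z$ and use the standard estimate
$$\intD\frac{\rho(z)^\varepsilon\,dA(z)}{|1-z\overline w|^{2+2\varepsilon}}\lesssim\rho(w)^{-\varepsilon}$$
from \cite[Chapter 3]{Zhu07}. As $|f(0)|\le\|f\|_\varphi$, this gives $N(f)\lesssim\|f\|_\varphi$.

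Conversely, suppose $N(f)<\infty$. We have $\rho^{\alpha+2}\le\omega\lesssim\rho^{\alpha+1}$, so
$\intD|f|^2\omega\,dA\lesssim\|f\|_\alpha^2\lesssim N(f)^2$. For a polynomial $h$, Taylor coefficients show that
$\langle f,h\rangle_\alpha=\langle f+zf'/s,h\rangle_{\alpha+1}$. Therefore
$$|\langle f,h\rangle_\alpha|^2\lesssim\|\sqrt v\,h\|_\alpha^2\intD|f+zf'/s|^2\omega\,dA
\lesssim N(f)^2\,\|(I-T_\varphi^*T_\varphi)^{1/2}h\|_\alpha^2.$$
Thus $f$ belongs to $H^\alpha(\overline\varphi)$ and has norm $\lesssim N(f)$ there.
\end{proof}

\section{M\"obius distortion and critical points}

Let $\partial=\partial/\partial z$ and $\Delta=\partial\overline\partial$. We consider the functions
$$\mu=\mu_\varphi=1-\left(\frac{\rho\,|\varphi'|}{1-|\varphi|^2}\right)^2,\qquad
U=U_\varphi=\log\frac{1-|\varphi|^2}{\rho}.$$
The first is a version of the M\"obius distortion of \cite{IN}. It takes values in $[0,1]$, and it vanishes
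identically only for M\"obius maps. We have $\omega=\rho^\sigma e^{-U}$ and
\begin{equation}\label{U}
\rho\,\partial U=\overline z-\overline\varphi\,\frac{\rho\,\varphi'}{1-|\varphi|^2},\qquad
\rho|\partial U|\le2,\qquad \rho^2\Delta U=\mu.
\end{equation}
The map $\varphi^a=\varphi_{\varphi(a)}\circ\varphi\circ\varphi_a$ fixes $0$ and has distortion $\mu\circ\varphi_a$.

This section is about the two conditions
\begin{equation}\label{C1}
\sup_{a\in\D}\intD\mu\,\rho_a\,d\lambda<\infty
\end{equation}
and
\begin{equation}\label{C2}
\intD|f|^2\mu\,\omega\,d\lambda\lesssim\|f\|_\varphi^2,\qquad f\in H^\alpha(\varphi).
\end{equation}
Replacing $\varphi$ by $\varphi_{\varphi(0)}\circ\varphi$ leaves $\mu$ unchanged and replaces $\omega$ by a
comparable weight. By Theorem~\ref{norm}, it also leaves $H^\alpha(\varphi)$ unchanged up to equivalence of norms.
So we may assume $\varphi(0)=0$ when convenient. In that case $|\varphi(z)|\le|z|$, so $U\ge0$, and \eqref{U}
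gives $\re(z\,\partial U)\ge0$. That is, $U$ increases along radii.

Given an analytic function $f$, we will always write
$$\Psi=|f|^2e^{-U},\qquad Q=\rho^2|f'-f\,\partial U|^2e^{-U}.$$
Direct differentiation gives
\begin{equation}\label{Psi}
\rho|\partial\Psi|=\sqrt{Q\Psi},\qquad\rho^2\Delta\Psi=Q-\mu\Psi,\qquad
\rho^2\Delta\rho^q=q(q|z|^2-1)\rho^q.
\end{equation}

\begin{lemma}\label{mu}
We have $\rho|\partial\mu|\le2\mu$ and $\rho^2\Delta\mu\ge2\mu-6\mu^2$ on $\D$.
\end{lemma}

\begin{proof}
Passing to $\varphi^a$, it is enough to consider $\varphi(z)=a_1z+a_2z^2+\cdots$ at the origin. There
$$\mu=1-|a_1|^2,\qquad\partial\mu=-2\overline{a_1}a_2,\qquad\Delta\mu=2|a_1|^2\mu-4|a_2|^2.$$
The Schwarz-Pick lemma for $\varphi(z)/z$ gives $|a_2|\le\mu(0)$, and both estimates follow.
\end{proof}

\begin{lemma}\label{hardy}
Suppose $\varphi(0)=0$, $f$ is analytic, and $\theta$ is a smooth, positive, radial function on $\D$ that
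decreases along radii. Then
$$\intD\Psi|\partial U|^2\theta\,dA\le2\intD\mu\Psi\theta\,d\lambda+\intD|f'|^2e^{-U}\theta\,dA.$$
\end{lemma}

\begin{proof}
Since $U$ increases along radii, Green's formula gives
$$\int_{r\D}\Bigl(\Psi\theta\,\Delta U+\re\bigl[\,\overline\partial(\Psi\theta)\,\partial U\bigr]\Bigr)\,dA\ge0,$$
and also $\re(\overline\partial\theta\,\partial U)\le0$. Using
$\overline\partial\Psi=f\overline{f'}e^{-U}-\Psi\,\overline\partial U$, we obtain
$$\int_{r\D}\Psi|\partial U|^2\theta\,dA\le\int_{r\D}\mu\Psi\theta\,d\lambda
+\int_{r\D}|f\,\partial U|\,|f'|\,e^{-U}\theta\,dA.$$
Now use $2|f\,\partial U|\,|f'|\le|f\,\partial U|^2+|f'|^2$ and let $r\to1$.
\end{proof}

The next lemma shows that \eqref{C1} and \eqref{C2} can be checked on the set
$$E=\{z\in\D:\mu(z)\ge1/100\}.$$

\begin{lemma}\label{level}
Suppose $-1<\alpha\le0$.
\begin{itemize}
\item[(a)] If $\sup_a\int_E\rho_a\,d\lambda<\infty$, then \eqref{C1} holds.
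\item[(b)] If $\int_E|f|^2\omega\,d\lambda\lesssim\|f\|^2_\varphi$ on $H^\alpha(\varphi)$, then \eqref{C2} holds.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<q\le1$ and $t>0$ let $\theta=(\rho^{-q}+t\rho^{-3/2})^{-1}$. Then $\theta\le\rho^{3/2}/t$, so
$\theta\,d\lambda$ is a finite measure, and $\theta$ increases to $\rho^q$ as $t\downarrow0$. We can write
$\theta=xy/(x+y)$ with $x=\rho^q$ and $y=\rho^{3/2}/t$. This function of $(x,y)$ is concave, increasing in each
variable, and homogeneous of degree one. So the chain rule and \eqref{Psi} give
$$\rho|\partial\theta|\le\tfrac32\theta,\qquad\rho^2\Delta\theta\le\tfrac34\theta.$$
If $X\ge0$ is smooth and both $X$ and $\rho|\partial X|$ are bounded, then Lemma~\ref{mu} and Green's formula yield
\begin{equation}\label{green}
\int_{r\D}(2\mu-6\mu^2)X\theta\,d\lambda\le\int_{r\D}\mu\,\rho^2\Delta(X\theta)\,d\lambda+O(\sqrt{1-r}),
\qquad r\to1.
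\end{equation}

To prove (a), take $X=1$ and $q=1$. We get
$$\frac54\intD\mu\theta\,d\lambda\le6\intD\mu^2\theta\,d\lambda
\le\frac6{100}\intD\mu\theta\,d\lambda+6\int_E\rho\,d\lambda.$$
Letting $t\to0$ gives $\intD\mu\rho\,d\lambda\le6\int_E\rho\,d\lambda$. Applied to $\varphi^a$, this reads
$\intD\mu\rho_a\,d\lambda\le6\int_E\rho_a\,d\lambda$.

To prove (b), assume $\varphi(0)=0$. The functions $K_w$ are bounded and span a dense subspace, so by Fatou's
lemma we may assume that $f$ is bounded. We can then take $X=\Psi$ and $q=\sigma$. By \eqref{Psi},
$$\rho^2\Delta(\Psi\theta)\le\bigl(Q+3\sqrt{Q\Psi}+\tfrac34\Psi\bigr)\theta\le(10Q+\Psi)\theta.$$
Put
$$I=\intD\mu\Psi\theta\,d\lambda,\qquad Y=\intD|f'|^2\omega\,dA,\qquad Z=\int_E|f|^2\omega\,d\lambda.$$
Then $I<\infty$, and \eqref{green} gives
\begin{align*}
I&\le6\intD\mu^2\Psi\theta\,d\lambda+10\intD\mu Q\theta\,d\lambda\\
&\le6\intD\mu^2\Psi\theta\,d\lambda+20Y+20\intD\mu\Psi|\partial U|^2\theta\,dA.
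\end{align*}
On $E$ we use $\mu\le1$ and $\rho|\partial U|\le2$. Off $E$ we use $\mu<1/100$ and Lemma~\ref{hardy}. The result is
$$I\le\tfrac6{100}I+6Z+20Y+\tfrac15(2I+Y)+80Z.$$
Thus $I\le200(Y+Z)\lesssim\|f\|_\varphi^2$, and we let $t\to0$.
\end{proof}

We now turn to critical points. For $r<1$ let $G_r$ be the smooth function on the closed disk $r\overline\D$
that vanishes on $r\T$ and makes $U+G_r$ harmonic. By \eqref{U}, $G_r$ is the Green potential of
$\mu\,d\lambda$ in $r\D$. As $r\to1$ it increases to
$$G(a)=\intD\mu\,\log\frac1{|\varphi_a|^2}\,d\lambda\ \ge\ \intD\mu\,\rho_a\,d\lambda.$$
Since $\mu\le1$ and $\log|z|^{-2}\lesssim\rho(z)$ for $|z|\ge1/2$, condition \eqref{C1} holds if and only if
$G$ is bounded. In that case Harnack's theorem shows that $U+G$ is harmonic and that
$\partial G_r\to\partial G$ pointwise. We then fix an analytic function $g$ such that
\begin{equation}\label{g}
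2\re g=U+G,\qquad\text{so that}\qquad g'=\partial U+\partial G.
\end{equation}

Let $\{c_j\}$ be the zeros of $\varphi'$, repeated according to multiplicity. A nonconstant $\varphi$ is
\emph{maximal} if $\mu_\varphi\le\mu_\psi$ for every analytic $\psi:\D\to\D$ such that $\psi'/\varphi'$ is
analytic. We use the following results of Kraus \cite{Kr13}; see also \cite{KR13} and \cite[Section 2]{Iv19}.
Maximal functions are Blaschke products. Every Blaschke sequence $\{c_j\}$ is the critical sequence of a maximal
function, and any such function satisfies
\begin{equation}\label{max}
1-\mu\ge|B|^2,
\end{equation}
where $B$ is the Blaschke product with zeros $\{c_j\}$.

Conversely, \eqref{max} implies that $\varphi$ is maximal. Indeed, for nonconstant $\psi$ as above, the function
$h=\log[(1-\mu_\psi)/(1-\mu_\varphi)]$ satisfies $\rho^2\Delta h=2(\mu_\varphi-\mu_\psi)>0$ wherever $h>0$. So
$h^+$ is subharmonic. It is dominated by $\log|B|^{-2}$, whose circular means tend to $0$, and hence $h^+=0$.
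Note also that \eqref{max} makes $\log|\varphi'/B|$ a harmonic majorant of $U$, and so of each $U+G_r$.
Since $|\varphi'|\le e^U$, it follows that
\begin{equation}\label{GB}
G\le\log(1/|B|).
\end{equation}

We say that $\{c_j\}$ satisfies the \emph{Carleson condition} if
$$\sup_{a\in\D}\sum_j\rho_a(c_j)<\infty.$$
Equivalently, the masses $\rho(c_j)$ at the points $c_j$ form a Carleson measure for $H^2$. The equivalence in
the next lemma is due to Ivrii and Nicolau \cite{IN}. We include a short proof.

\begin{lemma}\label{IN}
Condition \eqref{C1} holds if and only if $\varphi$ is a maximal Blaschke product whose critical points satisfy
the Carleson condition. In that case $E\subset\bigcup_jD(c_j,r)$ for some $r<1$.
\end{lemma}

\begin{proof}
Assume \eqref{C1} and let $\Theta=\varphi'e^{-2g}$. Then $|\Theta|^2=(1-\mu)e^{-2G}$, so
$0\le1-|\Theta|^2\le\mu+2G$. The circular means of the Green potential $G$ tend to $0$. Those of $\mu$ have lower
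limit $0$, because $\intD\mu\rho^{-1}dA<\infty$. Thus $\Theta$ is inner. Write $\Theta=BS$ with $S$ inner and
zero-free.

Since $\intD\rho\,d\lambda=\infty$, there is by \eqref{C1} an $r<1$ such that each $D(a,r)$ contains a point $b$
with $\mu(b)<1/2$. At these points $|\Theta(b)|\gtrsim1$. By Harnack's inequality $-\log|S|$ is bounded on $\D$,
so $S$ is constant and \eqref{max} holds. Moreover,
$$\sum_j\rho_a(c_j)\lesssim\sum_j\rho_b(c_j)\le\log|B(b)|^{-2}\lesssim1.$$

For the converse, note that $\rho_a\asymp\rho_b$ for $b\in D(a,1/2)$. So \eqref{GB} gives
$$\intD\mu\rho_a\,d\lambda\lesssim\int_{D(a,1/2)}G\,d\lambda
\le\sum_j\int_{D(a,1/2)}\log\frac1{|\varphi_{c_j}|}\,d\lambda\lesssim\sum_j\rho_a(c_j).$$

Finally, suppose that \eqref{C1} holds, $a_n\in E$, and $D(a_n,1-1/n)$ contains no critical point. A
subsequence of $\varphi^{a_n}$ converges locally uniformly to a map $\psi$ with $\mu_\psi(0)\ge1/100$. By Fatou's
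lemma $\psi$ satisfies \eqref{C1}. So $\psi$ is nonconstant, and by Hurwitz's theorem it has no critical points.
Then \eqref{max} gives $\mu_\psi=0$, a contradiction.
\end{proof}

The Gram matrix $M_\alpha$ in \eqref{gram} is bounded on $l^2$ if and only if
\begin{equation}\label{bessel}
\sum_j|f(c_j)|^2\omega(c_j)\lesssim\|f\|_\varphi^2,\qquad f\in H^\alpha(\varphi).
\end{equation}

\begin{prop}\label{discrete}
If $-1<\alpha\le0$ and \eqref{C1} holds, then \eqref{C2} and \eqref{bessel} are equivalent.
\end{prop}

\begin{proof}
Fix $0<r<1$. By the Carleson condition the disks $D(c_j,r')$ have bounded overlap. So \eqref{osc} and
Theorem~\ref{norm} show that \eqref{bessel} is equivalent to
\begin{equation}\label{disks}
\sum_j\int_{D(c_j,r)}|f|^2\omega\,d\lambda\lesssim\|f\|^2_\varphi.
\end{equation}
Since $\mu(c_j)=1$, Lemma~\ref{mu} gives $\mu\ge1/2$ on all the disks $D(c_j,r)$ when $r$ is small. Then
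\eqref{C2} implies \eqref{disks}. When $r$ is close to $1$ these disks cover $E$. Then \eqref{disks} implies
\eqref{C2} by Lemma~\ref{level}.
\end{proof}

\section{The two-point Pick property}

Let $\HH$ be a Hilbert space of analytic functions on $\D$ that contains the constants and has reproducing
kernel $L$. A multiplier of $\HH$ is called contractive if its multiplier norm is at most $1$.

\begin{definition}
We call $L$ a CNP kernel if
$$L(z,w)=\frac{\delta(z)\overline{\delta(w)}}{1-\langle u(z),u(w)\rangle}$$
for a zero-free function $\delta$ and a map $u$ from $\D$ into the open unit ball of a Hilbert space. We say
that $\HH$ has the two-point Pick property if, whenever $z_1\ne z_2$ and the $2\times2$ matrix
$[(1-w_i\overline{w_j})L(z_i,z_j)]$ is positive semi-definite, there is a contractive multiplier $\psi$ with
$\psi(z_1)=w_1$ and $\psi(z_2)=w_2$.
\end{definition}

Positivity of this matrix is necessary for the existence of $\psi$ in every space, and spaces with CNP kernels
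have the two-point Pick property; see \cite{AM02}. For $b\in\D$ put
$$\delta_b=\frac{L_b}{\sqrt{L(b,b)}},\qquad V_b(z)=\frac{|\delta_b(z)|^2}{L(z,z)}.$$
The following lemma collects some standard consequences of the definition.

\begin{lemma}\label{pick}
Suppose $\HH$ has the two-point Pick property and $a,b,z\in\D$.
\begin{itemize}
\item[(a)] $V_b\ge\rho_b$. In particular, $\delta_b$ has no zeros.
\item[(b)] $\rho_a(z)/4\le V_b(z)/V_b(a)\le4/\rho_a(z)$.
\item[(c)] The function $\widetilde L_a=L_a/(\overline{\delta_0(a)}\,\delta_0)$ equals $1/(1-\psi_a)$, where
$\psi_a$ has multiplier norm at most $|a|$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix for the data $b\mapsto0$, $z\mapsto w$ is positive semi-definite exactly when $|w|^2\le1-V_b(z)$. So
$V_b(z)$ is the minimum of $1-|\psi(z)|^2$ over contractive multipliers $\psi$ with $\psi(b)=0$. These
multipliers map $\D$ into $\D$. Hence (a) follows from the Schwarz lemma and (b) from \eqref{SP}.

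The space $\widetilde\HH=\{f/\delta_0:f\in\HH\}$, with the norm carried over from $\HH$, has kernel
$\widetilde L$ and the same multiplier norms as $\HH$. We have $\widetilde L_0=1$ and
$\widetilde L(a,a)=1/V_0(a)$. Choose a contractive multiplier $\psi$ with $\psi(0)=0$ and
$\psi(a)=t=\sqrt{1-V_0(a)}\le|a|$. In $\widetilde\HH$,
$$\|t\psi\widetilde L_a-(\widetilde L_a-1)\|^2\le
t^2\widetilde L(a,a)-2t^2\widetilde L(a,a)+\widetilde L(a,a)-1=0.$$
This proves (c) with $\psi_a=t\psi$.
\end{proof}

Part (a) already gives the theorem of Luo and Zhu under a weaker hypothesis.

\begin{prop}\label{isometric}
With its own norm, $H^\alpha(\varphi)$ has the two-point Pick property if and only if $\alpha\le0$ and $\varphi$
is a M\"obius map.
\end{prop}

\begin{proof}
A calculation gives
\begin{equation}\label{angle}
\frac{|K(z,b)|^2}{K(z,z)K(b,b)}=\frac{\rho_b(z)^s}{\rho_{\varphi(b)}(\varphi(z))}.
\end{equation}
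So Lemma~\ref{pick}(a) says that $\rho_{\varphi(b)}(\varphi(z))\le\rho_b(z)^\sigma$. This makes $\varphi$
injective and proper, hence a M\"obius map. The inequality then becomes $\rho_b\le\rho_b^\sigma$, so
$\sigma\le1$. Conversely, for a M\"obius map $K$ is a rescaling of $(1-z\overline w)^{-\sigma}$, which is a CNP
kernel for $0<\sigma\le1$.
\end{proof}

For the rest of this section, $\HH$ is $H^\alpha(\varphi)$ with an equivalent Hilbert space norm that has the
two-point Pick property. It contains the constants by Theorem~\ref{norm}. Since $L(z,z)\asymp K(z,z)$, we have
\begin{equation}\label{V}
V_b\asymp|\delta_b|^2\omega\qquad\text{uniformly in }b.
\end{equation}
We will bound the logarithmic derivatives of the kernel functions from above on $\D$ and from below near $E$.

\begin{lemma}\label{upper}
For $f\in H^\alpha(\varphi)$ we have
$$\intD|f|^2\,|\delta_0'/\delta_0|^2\,\omega\,dA\lesssim\|f\|_\varphi^2.$$
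\end{lemma}

\begin{proof}
Fix $r<1$, let $\tau$ be the restriction of $|\delta_0'|^2\omega\,dA$ to $r\D$, and let
$\iota:\widetilde\HH\to L^2(\tau)$ be the restriction map. We must bound $\|\iota\|$ independently of $r$. Take a
nonzero $h\ge0$ in $L^2(\tau)$ and put
$$p=\iota^*h=\int\widetilde L_a\,h(a)\,d\tau(a).$$
By Lemma~\ref{pick}(c), for $|a|<r$ the operator of multiplication by $\widetilde L_a$ has norm at most $1/(1-r)$
and real part at least $I/2$. So $p$ is a multiplier, and its multiplication operator has real part at least
$cI$ for some $c>0$. Consequently $(p-1)/(p+1)$ has multiplier norm less than $1$. We apply von Neumann's
inequality to the function $((1+z)/(1-z))^i$, whose modulus on $\D$ lies between $e^{-\pi/2}$ and $e^{\pi/2}$.
It follows that the imaginary power $p^i$ has multiplier norm at most $e^{\pi/2}$, and that
$|p^{-i}|\le e^{\pi/2}$.

Let $f=\delta_0p$. Both $f$ and $p^if$ have norm $\lesssim\|p\|_{\widetilde\HH}$ in $H^\alpha(\varphi)$, and
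$$i\,\delta_0p'=p^{-i}(p^if)'-f',\qquad\delta_0'p=f'-\delta_0p'.$$
So Theorem~\ref{norm} gives $\|\iota p\|\le C\|p\|$, with $C$ independent of $r$ and $h$. Then
$$\|\iota^*h\|^2=\langle\iota p,h\rangle\le C\|\iota^*h\|\,\|h\|.$$
Splitting an arbitrary $h\in L^2(\tau)$ into four nonnegative functions, we obtain $\|\iota^*\|\le4C$.
\end{proof}

\begin{lemma}\label{lower}
There are $r<1$ and $\eta>0$ such that
$$\int_{D(a,r)}|\delta_b'/\delta_b|^2\,dA\ge\eta$$
for all $b\in\D$ and all $a\in E$ with $|a|>r$.
\end{lemma}

\begin{proof}
Otherwise there are $a_n\in E$ and $b_n\in\D$ such that $|a_n|>1-1/n$ and the integral of
$|\delta_{b_n}'/\delta_{b_n}|^2$ over $D(a_n,1-1/n)$ is less than $1/n$. By \eqref{osc}, applied to
$\log\delta_{b_n}$, we have $\delta_{b_n}\circ\varphi_{a_n}/\delta_{b_n}(a_n)\to1$ locally uniformly. Passing to
a subsequence, we may assume that
$$a_n\to\zeta\in\T,\qquad\varphi(a_n)\to\xi\in\overline\D,\qquad\varphi^{a_n}\to\psi\ \text{ locally uniformly}.$$
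Here $\psi(0)=0$ and $\mu_\psi(0)\ge1/100$. Since
$\varphi\circ\varphi_{a_n}=\varphi_{\varphi(a_n)}\circ\varphi^{a_n}$, we have
$$\frac{\omega(\varphi_{a_n}(z))}{\omega(a_n)}\longrightarrow\Omega(z)=
\frac{\rho(z)^s}{|1-\overline\zeta z|^{2s}}\,\frac{|1-\overline\xi\psi(z)|^2}{1-|\psi(z)|^2}.$$
It follows from \eqref{V} and Lemma~\ref{pick}(b) that $\rho\lesssim\Omega\lesssim1/\rho$ on $\D$.

If $|\xi|<1$, then $\Omega(t\zeta)\gtrsim(1-t)^{-s}$ for $0<t<1$. This contradicts the upper bound, as $s>1$. If
$|\xi|=1$, the lower bound gives
$$0<\re\frac{1+\overline\xi\psi(z)}{1-\overline\xi\psi(z)}=\frac{1-|\psi(z)|^2}{|1-\overline\xi\psi(z)|^2}
\lesssim\frac{\rho(z)^{s-1}}{|1-\overline\zeta z|^{2s}}.$$
The Herglotz measure of this harmonic function is therefore the unit mass at $\zeta$. Hence
$\overline\xi\psi(z)=\overline\zeta z$, which contradicts $\mu_\psi(0)>0$.
\end{proof}

\begin{prop}\label{necessity}
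If some equivalent Hilbert space norm on $H^\alpha(\varphi)$ has the two-point Pick property, then $\alpha\le0$,
and \eqref{C1} and \eqref{C2} hold.
\end{prop}

\begin{proof}
By \eqref{V} and Lemma~\ref{pick}(a), $|1/\delta_0|^2\lesssim\omega/\rho\lesssim\rho^\alpha$. The maximum
principle rules out $\alpha>0$.

Let $r$, $\eta$, $a$, and $b$ be as in Lemma~\ref{lower}, and let $f\in H^\alpha(\varphi)$. We average the
inequality $|f(a)|^2\le2|f(z)|^2+2|f(z)-f(a)|^2$ over $D(a,r)$ with respect to $|\delta_b'/\delta_b|^2dA$. By
\eqref{osc} and Lemma~\ref{lower},
$$|f(a)|^2\omega(a)\lesssim\int_{D(a,r')}\bigl(|f\,\delta_b'/\delta_b|^2+|f'|^2\bigr)\,\omega\,dA.$$
For $|a|\le r$ we simply use $|f(a)|^2\omega(a)\le\|f\|_\varphi^2$. Now integrate over $a\in E$. Since
$\lambda(D(z,r'))$ does not depend on $z$, Fubini's theorem gives
$$\int_E|f|^2\omega\,d\lambda\lesssim\|f\|_\varphi^2+\intD|f\,\delta_b'/\delta_b|^2\omega\,dA$$
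uniformly in $b$. With $b=0$, Lemmas \ref{upper} and \ref{level}(b) give \eqref{C2}. With $f=\delta_b$,
Theorem~\ref{norm} gives
$$\int_E\rho_b\,d\lambda\le\int_EV_b\,d\lambda\lesssim\int_E|\delta_b|^2\omega\,d\lambda
\lesssim\|\delta_b\|_\varphi^2\lesssim1,$$
and \eqref{C1} follows from Lemma~\ref{level}(a).
\end{proof}

\section{Complete Nevanlinna-Pick norms}

In this section we construct the new norm. For $F\in H^2$ and $a\in\D$ let
$$D_a(F)=\left\|\frac{F-F(a)}{z-a}\right\|^2_{H^2},\qquad\text{so that}\qquad D_a(zF)=D_a(F)+|F(a)|^2.$$
For a finite positive measure $\nu$ on $\D$, the Dirichlet type space $\HD(\nu)$ consists of the functions
$F\in H^2$ with
$$\|F\|_{\HD(\nu)}^2=\|F\|_{H^2}^2+\intD D_a(F)\,d\nu(a)<\infty.$$
We will use three known results.
\begin{itemize}
\item The polynomials are dense in $\HD(\nu)$ (Aleman \cite{Al93}), and $\HD(\nu)$ has a CNP kernel (Shimorin
\cite[Theorem 1.1]{Sh02}).
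\item Let $T$ be a bounded operator on a Hilbert space $X$ with $\bigcap_nT^nX=\{0\}$ and
$\|T^2x\|^2+\|x\|^2\le2\|Tx\|^2$ for all $x$. Then the spaces $T^n(X\ominus TX)$, $n\ge0$, span a dense subspace
of $X$ (Richter \cite[Theorem 1]{Ri88}).
\item If $u_n$ are analytic and $\sum|u_n|^2\asymp1$ on $\D$, then there are analytic $v_n$ such that
$\sum u_nv_n=1$ and $\sum|v_n|^2$ is bounded (the corona theorem of Rosenblum \cite{Ro80} and Tolokonnikov).
\end{itemize}

We begin with the ordinary Bergman space. The link between bounded Green potentials and similarity to the
Hardy shift, which underlies the next lemma, is familiar from the work of Kwon and Treil \cite{KT09}.

\begin{lemma}\label{zero}
Suppose \eqref{C1} holds and $g$ is given by \eqref{g}. Then $H^0(\varphi)=e^gH^2$, and $|g'|^2\rho\,dA$ is a
Carleson measure for $H^2$.
\end{lemma}

\begin{proof}
The de Branges-Rovnyak kernel is positive, so there are analytic functions $u_n$ with
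$$\frac{1-\varphi(z)\overline{\varphi(w)}}{1-z\overline w}
=e^{g(z)}\,\overline{e^{g(w)}}\sum_nu_n(z)\overline{u_n(w)}.$$
Comparing reproducing kernels, we see that $e^{-g}H^0(\varphi)$ is the set of sums $\sum u_nh_n$ with
$\sum\|h_n\|_{H^2}^2<\infty$. As $\sum|u_n|^2=e^{-G}\asymp1$, the corona theorem shows that this set is $H^2$.
By the closed graph theorem, the norm of $e^gF$ in $H^0(\varphi)$ is comparable to $\|F\|_{H^2}$.

For every $\alpha$ and $f=e^gF$ we have
\begin{equation}\label{gauge}
|f|^2\omega\asymp|F|^2\rho^\sigma,\qquad|f'|^2\omega\asymp|F'+g'F|^2\rho^\sigma.
\end{equation}
So Theorem~\ref{norm} with $\alpha=0$ gives $\intD|F'+g'F|^2\rho\,dA\lesssim\|F\|^2_{H^2}$. Since also
$\intD|F'|^2\rho\,dA\le\|F\|^2_{H^2}$, the second assertion follows.
\end{proof}

\begin{lemma}\label{potential}
Suppose $-1<\alpha<0$, $\varphi(0)=0$, and \eqref{C1} and \eqref{C2} hold. Then, for analytic $F$,
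$$\|e^gF\|_\varphi^2\asymp|F(0)|^2+\intD|F'|^2\rho^\sigma\,dA+\intD|F|^2|g'|^2\rho^\sigma\,dA,$$
and the right side is finite exactly when $e^gF\in H^\alpha(\varphi)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{norm} and \eqref{gauge}, it is enough to show that
$$\intD\Psi|g'|^2\rho^\sigma\,dA\lesssim\|f\|_\varphi^2,\qquad f\in H^\alpha(\varphi).$$
Lemma~\ref{hardy} with $\theta=\rho^\sigma$, together with \eqref{C2}, gives this estimate with $\partial U$ in
place of $g'$. In particular,
\begin{equation}\label{Q}
\intD(Q+\mu\Psi)\,\rho^\sigma\,d\lambda\lesssim\|f\|_\varphi^2.
\end{equation}
It remains to treat $\partial G$. From \eqref{Psi} and $\rho^2\Delta G_r=-\mu$ we get
\begin{align*}
\rho^2\Delta(\Psi G_r^2)&\ge G_r^2(Q-\mu\Psi)-4G_r\sqrt{Q\Psi}\,\rho|\partial G_r|
+2\Psi\rho^2|\partial G_r|^2-2G_r\mu\Psi\\
&\ge\Psi\rho^2|\partial G_r|^2-3G_r^2Q-(G_r^2+2G_r)\mu\Psi.
\end{align*}
The function $\Psi G_r^2$ and its gradient vanish on $r\T$, and $\rho^\sigma$ is superharmonic. Hence
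$$\int_{r\D}\rho^\sigma\Delta(\Psi G_r^2)\,dA=\int_{r\D}\Psi G_r^2\,\Delta\rho^\sigma\,dA\le0.$$
Since $0\le G_r\le G\lesssim1$, it follows from \eqref{Q} that
$\int_{r\D}\Psi|\partial G_r|^2\rho^\sigma dA\lesssim\|f\|_\varphi^2$ uniformly in $r$. Fatou's lemma completes
the proof.
\end{proof}

Next we move the last term in this norm to the unit circle, where multiplication by $z$ does not affect it.
The stopping time below is the classical one from the theory of tent spaces \cite{CMS85}.

\begin{lemma}\label{sweep}
Suppose $0<\sigma<1$ and $\tau$ is a Carleson measure for $H^2$. There is a measurable $W:\T\to[0,\infty]$ such that
$$\intD|F'|^2\rho^\sigma\,dA+\intD|F|^2\rho^{\sigma-1}\,d\tau\asymp
\intD|F'|^2\rho^\sigma\,dA+\int_\T|F|^2W\,dm$$
for all $F\in H^2$.
\end{lemma}

\begin{proof}
For $\zeta\in\T$ let $\Gamma_k(\zeta)=\{z:|\zeta-z|<k(1-|z|)\}$. The arc $I(z)=\{\zeta:z\in\Gamma_2(\zeta)\}$ has
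length comparable to $\rho(z)$. Put
$$\Lambda(\zeta,t)=\int_{\Gamma_2(\zeta)\cap\{|w|\ge t\}}\frac{d\tau(w)}{\rho(w)}.$$
Fubini's theorem and the Carleson property give
$$\int_{I(z)}\Lambda(\zeta,|z|)\,dm(\zeta)\lesssim\tau\bigl(\{w:|w-z|<4(1-|z|)\}\bigr)\lesssim m(I(z)).$$
Let $R(\zeta)=\{z\in\Gamma_2(\zeta):\Lambda(\zeta,|z|)\le C\}$, where $C$ is a large constant. By Chebyshev's
inequality and by monotone convergence, respectively,
\begin{equation}\label{stop}
m\bigl(\{\zeta:z\in R(\zeta)\}\bigr)\asymp\rho(z),\qquad\int_{R(\zeta)}\frac{d\tau}\rho\le C.
\end{equation}
Define $W(\zeta)=\int_{R(\zeta)}\rho^{\sigma-2}\,d\tau$. Then
\begin{align*}
\intD|F|^2\rho^{\sigma-1}\,d\tau&\asymp\int_\T\int_{R(\zeta)}|F(z)|^2\rho(z)^{\sigma-2}\,d\tau(z)\,dm(\zeta),\\
\int_\T|F|^2W\,dm&=\int_\T\int_{R(\zeta)}|F(\zeta)|^2\rho(z)^{\sigma-2}\,d\tau(z)\,dm(\zeta).
\end{align*}
To compare the two double integrals, let
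$$\Sigma(\zeta)^2=\int_{\Gamma_5(\zeta)}|F'|^2\rho^{\sigma-1}\,dA,\qquad\text{so that}\qquad
\int_\T\Sigma^2\,dm\asymp\intD|F'|^2\rho^\sigma\,dA.$$
For $z\in\Gamma_2(\zeta)$ the disk with center $z$ and radius $(1-|z|)/2$ lies in $\Gamma_5(\zeta)$, and
$\rho(z)\asymp|\zeta-z|$. So $|F'(z)|\lesssim\Sigma(\zeta)|\zeta-z|^{-(1+\sigma)/2}$ there. The set
$\Gamma_2(\zeta)$ is convex and $\sigma<1$, so integration along the segment from $z$ to $\zeta$ gives
$$|F(z)-F(\zeta)|^2\lesssim\Sigma(\zeta)^2\rho(z)^{1-\sigma},\qquad z\in\Gamma_2(\zeta),$$
for almost every $\zeta$. By \eqref{stop},
$$\int_\T\int_{R(\zeta)}|F(z)-F(\zeta)|^2\rho(z)^{\sigma-2}\,d\tau(z)\,dm(\zeta)
\lesssim\intD|F'|^2\rho^\sigma\,dA,$$
and the lemma follows from the triangle inequality.
\end{proof}

We can now prove our main result. The last step of the proof is the wandering vector argument behind the model
theorems of Richter and Aleman; see \cite{Al93}.

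\begin{theorem}\label{main}
Let $\alpha>-1$ and let $\varphi:\D\to\D$ be analytic. The following are equivalent.
\begin{itemize}
\item[(a)] Some equivalent Hilbert space norm on $H^\alpha(\varphi)$ has a CNP kernel.
\item[(b)] Some equivalent Hilbert space norm on $H^\alpha(\varphi)$ has the two-point Pick property.
\item[(c)] We have $\alpha\le0$, and \eqref{C1} and \eqref{C2} hold.
\item[(d)] We have $\alpha\le0$, $\varphi$ is a maximal Blaschke product whose critical points satisfy the
Carleson condition, and the matrix $M_\alpha$ in \eqref{gram} is bounded on $l^2$.
\item[(e)] $H^\alpha(\varphi)=\delta\,\HD(\nu)$ as sets, for some zero-free analytic function $\delta$ and some
finite positive measure $\nu$ on $\D$.
\end{itemize}
If $\alpha=0$, then \eqref{C2} may be omitted from (c), the condition on $M_0$ may be omitted from (d), and
$\HD(\nu)$ may be replaced by $H^2$ in (e).
\end{theorem}

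\begin{proof}
Shimorin's theorem and the closed graph theorem show that (e) implies (a). We have noted that (a) implies (b),
and (b) implies (c) by Proposition~\ref{necessity}. Lemma~\ref{IN} and Proposition~\ref{discrete} give the
equivalence of (c) and (d). If $\alpha=0$, then by Lemma~\ref{zero} condition \eqref{C1} alone implies (e) with
$\nu=0$. This settles all assertions for $\alpha\ge0$.

It remains to prove that (c) implies (e) when $-1<\alpha<0$. We may assume $\varphi(0)=0$. Let $W$ be given by
Lemma~\ref{sweep} for the Carleson measure $d\tau=|g'|^2\rho\,dA$ of Lemma~\ref{zero}. Let $X$ be the space of
functions $F\in H^2$ with
$$\|F\|_X^2=\int_\T|F|^2(1+W)\,dm+\intD D_a(F)\,dA_\alpha(a)<\infty.$$
For $F=\sum b_nz^n$ we have
$$\intD D_a(F)\,dA_\alpha(a)=\sum_{n\ge1}|b_n|^2\sum_{k<n}\|z^k\|_\alpha^2
\asymp\sum_{n\ge1}n^{1-\sigma}|b_n|^2\asymp\intD|F'|^2\rho^\sigma\,dA.$$
So Lemmas \ref{potential} and \ref{sweep} show that $F\mapsto e^gF$ is an isomorphism of $X$ onto
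$H^\alpha(\varphi)$. In particular, $X$ is a Hilbert space and contains the zero-free function $e^{-g}$.

For every $F\in H^2$,
\begin{equation}\label{shift}
\|zF\|_X^2=\|F\|_X^2+\|F\|_\alpha^2.
\end{equation}
It follows that multiplication by $z$ is bounded on $X$, that $zX=\{F\in X:F(0)=0\}$, and that
$$\|z^2F\|_X^2-2\|zF\|_X^2+\|F\|_X^2=\|zF\|_\alpha^2-\|F\|_\alpha^2\le0,\qquad F\in X.$$
Let $u$ be a unit vector in the one-dimensional space $X\ominus zX$. By Richter's theorem the polynomial
multiples of $u$ are dense in $X$. Put $d\nu=|u|^2dA_\alpha$ and consider the two Hermitian forms
$\langle pu,qu\rangle_X$ and $\langle p,q\rangle_{\HD(\nu)}$ on polynomials. By \eqref{shift} and polarization,
each of them satisfies
$$[p,1]=p(0),\qquad[zp,zq]=[p,q]+\intD p\overline q\,d\nu.$$
These relations determine $[z^j,z^k]$ for all $j$ and $k$, so the two forms agree. The polynomials are dense in
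$\HD(\nu)$, and point evaluations are continuous on both spaces. Hence $X=u\,\HD(\nu)$. Since $e^{-g}\in X$, the
function $u$ has no zeros. Thus (e) holds with $\delta=ue^g$.
\end{proof}

By Theorem~\ref{norm}, the same characterization holds for $H^\alpha(\overline\varphi)$. We also mention that
the CNP property of $X$ can be read off from \eqref{shift} by the recent theorem of Luo and Rydhe \cite{LR} on
concave shifts.

\section{Dependence on the weight}

Let $J(\varphi)$ be the set of $\alpha>-1$ for which the conditions of Theorem~\ref{main} hold. We know that
$J(\varphi)\subset(-1,0]$, that it is empty if \eqref{C1} fails, and that it contains $0$ if \eqref{C1} holds. Our
first result locates $J(\varphi)$ without reference to operator norms. For $a\in\D$ let
$$S(a)=\{z\in\D:|1-\overline az|\le5(1-|a|)\}.$$

\begin{theorem}\label{box}
Let $\varphi$ be a maximal Blaschke product whose critical points satisfy the Carleson condition. Let
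$\alpha_0$ be the infimum of the numbers $\alpha>-1$ for which
\begin{equation}\label{boxeq}
\sum_{c_j\in S(a)}\frac{(1-|c_j|^2)^{2+\alpha}}{1-|\varphi(c_j)|^2}\lesssim
\frac{(1-|a|^2)^{2+\alpha}}{1-|\varphi(a)|^2},\qquad a\in\D.
\end{equation}
Then $J(\varphi)$ is either $(\alpha_0,0]$ or $[\alpha_0,0]$.
\end{theorem}

\begin{proof}
On $S(a)$ we have $|K_a|\gtrsim K(a,a)$. So if $\alpha\in J(\varphi)$, then \eqref{bessel} with $f=K_a$ gives
\eqref{boxeq}. In particular $\alpha_0\le0$.

Conversely, suppose that \eqref{boxeq} holds and $\beta=\alpha+\varepsilon\le0$ with $\varepsilon>0$. If $z$ lies
on the segment $[0,c]$ and $|a-z|<(1-|z|)/2$, then $c\in S(a)$. So the Cauchy-Schwarz inequality and the
subharmonicity of $|f'|^2$ give
$$\rho(c)^\varepsilon|f(c)-f(0)|^2\lesssim\int_{[0,c]}|f'|^2\rho^{1+\varepsilon}\,|dz|
\lesssim\int_{\{a:\,c\in S(a)\}}|f'|^2\rho^\varepsilon\,dA.$$
Since $\omega_\beta=\rho^\varepsilon\omega_\alpha$, it follows from \eqref{boxeq} that
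$$\sum_j|f(c_j)-f(0)|^2\omega_\beta(c_j)\lesssim\intD|f'|^2\omega_\beta\,dA.$$
Also $\sum\omega_\beta(c_j)<\infty$, by \eqref{boxeq} with $a=0$. Thus $M_\beta$ is bounded and
$\beta\in J(\varphi)$.
\end{proof}

The next theorem shows that both alternatives occur, and that the condition on $M_\alpha$ cannot be omitted
from Theorem~\ref{main} for any $\alpha<0$.

\begin{theorem}\label{examples}
For every interval $J\subset(-1,0]$ containing $0$, including $J=\{0\}$, there is an infinite Blaschke product
$\varphi$ with $J(\varphi)=J$.
\end{theorem}

\begin{proof}
Choose $t_k\in(0,1/k]$, $k\ge2$, so that for $-1<\alpha\le0$ the sequence $kt_k^{1+\alpha}$ is bounded exactly
when $\alpha\in J$. For $J=[\alpha_0,0]$, for $J=(\alpha_0,0]$ with $\alpha_0>-1$, and for $J=(-1,0]$ we can take,
respectively,
$$t_k=k^{-1/(1+\alpha_0)},\qquad t_k=\min\bigl\{k^{-1},(k^{-1}\log k)^{1/(1+\alpha_0)}\bigr\},\qquad t_k=2^{-k}.$$
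Let $Z_k$ consist of $k$ equally spaced points on the circle $\{\rho=t_k\}$, and let $C_k=\varphi_{a_k}(Z_k)$. We
choose the points $a_k$ one after another, so close to $\T$ that
$$\rho_c(c')\le\varepsilon_k=2^{-k}k^{-2}\min_{l\le k}t_l$$
whenever $c\in C_k\cup\{a_k\}$, $c'\in C_l\cup\{a_l\}$, and $l<k$. Let $\{c_j\}$ enumerate $\bigcup_kC_k$.

For $0<\sigma\le1$ consider the matrix
$$N_\sigma=\left[\frac{\rho(c_i)^{\sigma/2}\rho(c_j)^{\sigma/2}}{(1-c_i\overline{c_j})^\sigma}\right]_{i,j},$$
divided into blocks according to the sets $C_k$. The part outside the diagonal blocks is Hilbert-Schmidt,
because $\sum k^3\varepsilon_k^\sigma<\infty$. The $k$th diagonal block is unitarily equivalent, by a diagonal
matrix, to the corresponding matrix for $Z_k$, which is circulant. Write $(1-x)^{-\sigma}=\sum\gamma_nx^n$ and
$x_n=\gamma_n(1-t_k)^n$. The numbers $x_n$ decrease, $x_0=1$, and $\sum x_n=t_k^{-\sigma}$. So the eigenvalues of
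the circulant matrix are
$$kt_k^\sigma\sum_{n\equiv j\ (\mathrm{mod}\ k)}x_n\le kt_k^\sigma\Bigl(1+\frac1k\,t_k^{-\sigma}\Bigr)
=1+kt_k^\sigma,\qquad0\le j<k.$$
Thus $N_{1+\alpha}$ is bounded for $\alpha\in J$. In particular $N_1$ is bounded, which means that $\{c_j\}$
satisfies the Carleson condition.

Let $\varphi$ be a maximal Blaschke product with critical points $\{c_j\}$; it is necessarily infinite. The
matrix $M_\alpha$ is the Schur product of $N_{1+\alpha}$ and a positive matrix with unit diagonal, namely the Gram
matrix of the normalized de Branges-Rovnyak kernels. So $M_\alpha$ is bounded for $\alpha\in J$, and
$J\subset J(\varphi)$.

For the reverse inclusion, fix $k$ and let $\psi=\varphi^{a_k}$. The function $U_\psi$ is nonnegative and vanishes
at $0$. So its mean over any circle centered at $0$ is at most the value at $0$ of the Green potential of
$\mu_\psi\,d\lambda$, and this value is $G(a_k)$. By \eqref{GB} and the choice of $\varepsilon_k$,
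$$G(a_k)\le\log\frac1{|B(a_k)|}\le\sum_j\rho_{a_k}(c_j)\le(k+1)t_k.$$
On the circle $\{\rho=t_k\}$, the open arcs of normalized length $t_k$ centered at the points $z\in Z_k$ are
disjoint. By \eqref{U} we have $U_\psi\ge U_\psi(z)-C$ on the arc centered at $z$, with $C$ absolute. Therefore
$$t_k\sum_{z\in Z_k}(U_\psi(z)-C)\le(k+1)t_k,$$
and the average of $U_\psi$ over $Z_k$ is at most $C+2$. By \eqref{angle} and Jensen's inequality,
$$\sum_{c\in C_k}\frac{|K(c,a_k)|^2}{K(c,c)K(a_k,a_k)}=t_k^{1+\alpha}\sum_{z\in Z_k}e^{-U_\psi(z)}
\ge e^{-C-2}\,kt_k^{1+\alpha}.$$
If $\alpha\in J(\varphi)$, the left side is bounded in $k$ by \eqref{bessel}. Hence $\alpha\in J$.
\end{proof}

We close with two remarks. First, if $\varphi$ is an infinite Blaschke product, then the factor $\delta$ in
Theorem~\ref{main}(e) is unbounded. Otherwise $H^\alpha(\varphi)\subset H^2$, which gives $K(z,z)\lesssim1/\rho(z)$,
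and this fails along the zeros of $\varphi$. Second, the assumption $\alpha>-1$ cannot be dropped. For
$\alpha=-1$ the symbol $\varphi=0$ gives the CNP space $H^2$, although \eqref{C1} fails. We do not address the
renorming problem for de Branges-Rovnyak spaces here.

\end{document}
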